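\documentclass[12pt,a4paper]{article}
\usepackage{times,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eqdf}{\triangleq}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\bad}{\mathrm{bad}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\test}{\mathrm{test}}
\newcommand{\nxt}{\mathrm{next}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{claim}[definition]{Claim}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\title{Hitting Half-Spaces Online: A Tight Lower Bound}
\author{Claude}
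\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the online hitting set problem for points and half-spaces. A
set of $n$ points in $\RR^d$ is given in advance. Half-spaces arrive
one at a time, and each must be stabbed by a point that is then kept
forever. For every fixed $d$, the general algorithm of Alon et
al.~\cite{AAA} is $O(\log^2 n)$-competitive. Even and
Smorodinsky~\cite{ES} improved this to $O(\log n)$ for half-planes and
unit discs, and asked whether a logarithmic ratio is possible whenever
the VC-dimension is bounded.

We prove that the general algorithm is optimal for half-spaces. In
every fixed dimension $d\geq 61$, every online algorithm has competitive
ratio $\Omega(\log^2 n)$, even if it is randomized and computationally
unbounded. The same tight bound holds for unit balls and for the dual
covering problems. For deterministic algorithms, we also obtain
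$\Omega(\log^2 n/\log\log n)$ already in $\RR^6$.

The proof combines a two-server private information retrieval scheme
with a new routing lemma for butterfly networks.
\end{abstract}

\section{Introduction}

In the online hitting set problem, a hypergraph $(X,R)$ on $n$ points is
known from the start, and an adversary presents ranges of $R$ one at a
time. The algorithm maintains a set of points that stabs all the ranges
presented so far. It may enlarge this set but never shrink it. Its cost
is compared with the size of a smallest hitting set for the same ranges.

The problem is the dual of online set cover, for which Alon et
al.~\cite{AAA} gave a deterministic algorithm with competitive ratio
$O(\log n\cdot\log|R|)$. Half-spaces and balls in a fixed dimension cut
out only polynomially many subsets, so for them this ratio is
$O(\log^2 n)$. The main question about geometric hypergraphs has been
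whether the second logarithmic factor is needed.

\paragraph{Upper bounds in the plane.}
Even and Smorodinsky~\cite{ES} used unique-max colorings to obtain the
optimal ratio $\Theta(\log n)$ for intervals, half-planes and unit
discs. They posed two problems. The first concerns arbitrary discs. The
second asks for either a logarithmic ratio for all hypergraphs of
bounded VC-dimension, or a lower bound of $\Omega(\log^2 n)$.

Logarithmic ratios were later found for squares on a grid~\cite{KLR},
for squares in general~\cite{DST25}, and for discs of comparable
radii~\cite{DST24}. Recently, Zhou, Cao and Zhang~\cite{ZCZ} settled the
first problem with a randomized $O(\log n)$-competitive algorithm. De,
Singh and T\'oth~\cite{DST24} view their results as evidence for a
positive answer to the second problem, for which they record
$\Omega(\log n)$ as the best lower bound.

\paragraph{Lower bounds for general hypergraphs.}
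Alon et al.\ proved a deterministic lower bound of
$\Omega(\log n\log|R|/(\log\log n+\log\log|R|))$. Korman~\cite{Kor}
proved $\Omega(\log n\log|R|)$ for randomized polynomial-time
algorithms, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Unconditional
superlogarithmic bounds for randomized algorithms are recent. Doron-Arad
and Naor~\cite{DN} proved $\Omega(\sqrt n)$ with exponentially many
ranges, and Levin~\cite{Lev} extended the bound of Alon et al.\ to
randomized algorithms. These bounds are stated for abstract hypergraphs.

\paragraph{Half-spaces and unit balls.}
Our main result (Theorem~\ref{thm:main}) is that the competitive ratio
for points and half-spaces is $\Theta(\log^2 n)$ in every fixed
dimension $d\geq 61$, with or without randomization. The same holds for
unit balls. Thus the logarithmic bounds of~\cite{ES} for half-planes and
unit discs do not extend to all dimensions, and these two families
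already supply the lower bound requested in the second problem
of~\cite{ES}. We have not optimized the dimension or the constants, and
we do not obtain the tight bound in low dimensions.

\paragraph{Technique.}
We use four known ideas. The first is to repeat a hard covering instance
along a binary search, as Korman~\cite{Kor} does. The second is to test
the agreement of two labels by complementary sets, as in the hardness
proofs for set cover~\cite{LY,Fei}. The third is the two-server private
information retrieval scheme of Chor et al.~\cite{CGKS}. We use it to
run more than $\log^2 n$ independent tests against one hidden solution.
The fourth is a butterfly network, modeled on the rectangles that Pach
and Tardos~\cite{PT} used in their lower bound for $\varepsilon$-nets.
It lets one half-space make $\Theta(\log n)$ separate choices.

For $\varepsilon$-nets, it suffices to find a large range that avoids a
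given set. Here the range must also contain a point of every possible
hidden solution, so each of its choices depends on the earlier ones.
Lemma~\ref{lem:route} shows that such choices can be made in a
butterfly, with only $O(\log n)$ bits in total.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:special}
treats deterministic algorithms in $\RR^6$. The main result is proved in
Section~\ref{sec:main}, and Section~\ref{sec:balls} derives its
consequences for unit balls and for covering. Section~\ref{sec:disc}
lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$.

\paragraph{The online hitting set problem.}
For a nonempty sequence $\sigma$ of ranges of $H=(X,R)$, let
$\opt(\sigma)$ be a minimum hitting set. Let $\alg(\sigma)$ be the final
set of an online algorithm $\alg$. We allow $\alg$ to add any number of
points after each arrival.

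\begin{definition}
The \emph{competitive ratio} of a randomized online algorithm $\alg$ on
$H$ is
\[
\rho_H(\alg)\eqdf\sup_\sigma\frac{\EE\,|\alg(\sigma)|}{|\opt(\sigma)|}.
\]
The sequence $\sigma$ does not depend on the coin tosses of $\alg$.
\end{definition}

\paragraph{Realization by half-spaces.}
We say that $H$ is \emph{realizable in $\RR^d$} if its points can be
mapped to points of $\RR^d$, and its ranges to half-spaces, so that
incidences are preserved and no point lies on a bounding hyperplane.
A lower bound for $H$ then holds for half-spaces and $n$ points in
$\RR^d$, for every $n\geq|X|$. Indeed, we may repeat points and then
perturb them slightly. All copies of a point lie in the same ranges.

A function $P:X\times R\to\RR$ has \emph{rank at most $d$} if
$P(p,r)=\langle \mathbf a(p),\mathbf b(r)\rangle$ with
$\mathbf a(p),\mathbf b(r)\in\RR^d$. In this case $P^2$ has rank at most
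$d(d+1)/2$. If moreover $P(p,r)<1$ for $p\in r$ and $P(p,r)>1$ for
$p\notin r$, then $H$ is realizable in $\RR^d$.

\paragraph{Reading strings.}
Let $\eta>0$ be small. For a string $z$ of integers, put
$[z]\eqdf\sum_i z_i\eta^i$. If $z'$ has length $\ell$ and $z$ has length
at least $\ell$, define
\[
\test(z',z)\eqdf\eta^{-\ell-1/2}\bigl([z]-[z']\bigr),\qquad
\nxt(z',z)\eqdf\eta^{-\ell-1}\bigl([z]-[z']\bigr).
\]

\begin{proposition}\label{prop:read}
Let $\eta\to0$. If $z'$ is a prefix of $z$, then $\test(z',z)\to0$, and
otherwise $|\test(z',z)|\to\infty$. If $z'$ is a proper prefix of $z$,
then $\nxt(z',z)\to z_{\ell+1}$.
\end{proposition}
\begin{proof}
If $z'$ is a prefix of $z$, then $[z]-[z']=\sum_{i>\ell}z_i\eta^i$.
Otherwise the leading term of $[z]-[z']$ is a nonzero integer times
$\eta^i$, for some $i\leq\ell$.
\end{proof}

\section{Special Case: Deterministic Algorithms in $\RR^6$}\label{sec:special}

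The following short argument introduces the binary search. It is not
used in the proof of the main result.

\begin{proposition}\label{prop:six}
For every large $n$, there are $n$ points in $\RR^6$ on which every
deterministic online algorithm for half-spaces has competitive ratio
$\Omega(\log^2 n/\log\log n)$.
\end{proposition}
\begin{proof}
Let $\varepsilon=2^{-m}$. Pach and Tardos~\cite{PT} construct a finite
set $Y_0\subset\RR^4$ with the following property. Call a half-space
\emph{heavy} if it contains at least $\varepsilon|Y_0|$ points of $Y_0$.
Then every subset of $Y_0$ that stabs all heavy half-spaces has at least
$L$ points, for an integer $L=\Theta(m/\varepsilon)$. By the
Vapnik--Chervonenkis theorem~\cite{VC}, there is a subset
$Y\subseteq Y_0$ of size $O(m/\varepsilon^2)$ such that every heavy
half-space contains at least $\varepsilon|Y|/2$ of its points.

Let $X=Y\times\{0,1\}^m$, so that $\log|X|=O(m)$. For a heavy half-space
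$h$ and a binary string $I$, the range $(h,I)$ consists of the points
$(y,t)$ such that $y\in h$ and $t$ extends $I$. Choose an affine
function $\ell_h$ that is negative on $Y\cap h$ and positive on
$Y\setminus h$. For small $\eta$, the range is given by
$\ell_h(y)+\test(I,t)^2<0$. This inequality is affine in
$(y,[t],[t]^2)\in\RR^6$.

The adversary starts with the empty string $I$ and plays $m$ phases.
While the algorithm holds fewer than $L$ points that extend $I$, some
range $(h,I)$ is unstabbed, and the adversary presents it. It then
appends a bit to $I$ so that at least half of these points no longer
extend $I$. The algorithm pays at least $mL/2$, and at most
$mL=O(m^2/\varepsilon)$ ranges are presented.

Let $t^*$ be the final string. Choose $\lceil(4/\varepsilon)\ln m\rceil$
independent random points of $Y\times\{t^*\}$. They miss each presented
range with probability at most $m^{-2}$, so in expectation they miss
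$O(1/\varepsilon)$ ranges. Hence $|\opt|=O(\varepsilon^{-1}\log m)$, and
the ratio is $\Omega(m^2/\log m)$.
\end{proof}

\section{The Main Result}\label{sec:main}

\begin{theorem}\label{thm:main}
For every fixed $d\geq61$ and every large $n$, there are $n$ points in
$\RR^d$ on which every randomized online hitting set algorithm for
half-spaces has competitive ratio $\Omega(\log^2 n)$. Hence the optimal
worst-case ratio, deterministic or randomized, is $\Theta(\log^2 n)$.
\end{theorem}

The upper bound is that of~\cite{AAA}. For the lower bound, fix a large
integer $m$. We construct a hypergraph with $2^{O(m)}$ points and a
hidden hitting set.

A test involves two groups of points, called sides, and every point has
a value on a cycle $\ZZ_Q$. The hidden set has points on both sides, and
their values differ by a shift. A range covers the whole cycle by arcs,
each taken on one of the sides, and so it always contains a hidden
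point. The shift is random and is revealed only when the test begins. We
show that, until the algorithm holds $\Omega(m)$ points per hidden
point, such tests force it to add more. We do this in each of $m$
phases, and a binary search makes half of these points useless after
every phase.

\subsection{The Network}\label{sec:network}

\paragraph{Parameters.}
Let $J$ be the least integer with $2^{8J+60}>m$. Then $2^J\leq m^{1/8}$.
For $0\leq j\leq J$, choose a prime $p_j$ in $[2^{16j}m,\,2^{16j+1}m]$,
and put
\[
s_j\eqdf2^{1-j}m,\qquad
N_j\eqdf\lceil2^{18}(j+1)^4s_j\rceil,\qquad
E_j\eqdf\lceil(17j+3)s_j\rceil.
\]
Put $W_j\eqdf2^{24j+60}$ for $j<J$, and $W_J\eqdf p_J$. For all $j$ we
have $W_j\leq p_j$ and $W_j\leq2^{24j+61}$.

Let $Q\eqdf\prod_jp_j$, so that $\log Q=O(\log^2m)$. For
$\xi\in\ZZ_{p_j}$, define
\[
\arc_j(\xi)\eqdf\{\xi Q/p_j,\ldots,(\xi+1)Q/p_j-1\}\subseteq\ZZ_Q.
\]
These are the \emph{arcs of stage $j$}, and we identify them with their
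indices.

A \emph{state} of stage $j$ is a set $S\subseteq\ZZ_{p_j}$ with
$|S|\leq s_j$. It will list the arcs that remain to be covered. Since
$p_j/s_j\leq2^{17j}$, there are at most $2^{(17j+2)s_j}$ states. For
$j<J$, a state is \emph{final} if $|S|\leq2^{-19}s_j$. For $j=J$, only
the empty state is final.

\paragraph{Layers and windows.}
The network has $N\eqdf\sum_jN_j=O(m)$ layers. The first $N_0$ layers
form stage $0$, the next $N_1$ form stage $1$, and so on. Each layer $k$
of stage $j$ has two parameters $\mu_k,\gamma_k\in\ZZ_{p_j}$. Its
\emph{window} is the set of arcs
$\{\mu_k+\gamma_ki\mid0\leq i<W_j\}$.

\begin{proposition}\label{prop:window}
The parameters can be chosen so that every non-final state of stage $j$
is disjoint from fewer than $E_j$ windows of that stage.
\end{proposition}
\begin{proof}
For $j=J$, take $\gamma_k=1$, so that the window contains every arc. For
$j<J$, choose all the parameters independently and uniformly. The $W_j$
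terms of a window are then uniform and pairwise independent. A non-final
state $S$ has density at least $2^{-17j-19}$. By Chebyshev's inequality,
a window misses $S$ with probability at most
$2^{17j+19}/W_j=2^{-7j-41}$. Hence the probability that at least $E_j$
windows miss $S$ is at most
\[
\bigl(eN_j2^{-7j-41}/E_j\bigr)^{E_j}\leq2^{-E_j}.
\]
There are fewer than $2^{E_j}$ states, so a union bound completes the
proof.
\end{proof}

Fix such parameters.

\paragraph{Routes.}
For a layer $k$ of stage $j$, let
$A_k\eqdf\ZZ_2\times\ZZ_2\times\{0,\ldots,10W_j-1\}$. The three entries
of $(f,g,a)\in A_k$ are called the \emph{flag}, the \emph{side bit} and
the \emph{address}. Let $A\eqdf\prod_kA_k$, and call its elements
\emph{strings}. Note that
\begin{equation}\label{eq:size}
\log|A|=\sum_jN_j\log(40W_j)=O\Bigl(m\sum_j(j+1)^52^{-j}\Bigr)=O(m).
\end{equation}

A \emph{node} is a pair $(k,v)$, where $k$ is a layer and $v\in A$. A
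\emph{route} is a sequence of strings $v^0,\ldots,v^N$ in which $v^k$
agrees with $v^{k-1}$ outside coordinate $k$. The route \emph{visits}
the nodes $(k,v^{k-1})$.

Suppose that step $k$, in stage $j$, changes coordinate $k$ from
$(f',g',a')$ to $(f,g,a)$. If $f=f'$, the step is \emph{idle}. Otherwise
it \emph{takes} the arc $\mu_k+\gamma_k(a-a')$ of stage $j$, on
\emph{side} $g\oplus g'$, at the node $(k,v^{k-1})$. A route is
\emph{complete} if the arcs that it takes cover $\ZZ_Q$.

Now suppose that some triples (node, side, arc) are declared
\emph{forbidden}. A route, or an initial part of one, is \emph{legal} if
it takes no forbidden triple. A node is \emph{blocked} if some arc in
the window of its layer is forbidden at this node on both sides. Let
$\bad_j$ be the fraction of the nodes of stage $j$ that are blocked.

\begin{lemma}\label{lem:route}
If $\sum_j\bad_j\leq1/40$, then there is a complete legal route.
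\end{lemma}

\subsection{Proof of Lemma~\ref{lem:route}}

A greedy route could be steered into the blocked nodes. We therefore
follow all legal routes at once, and show that most strings can be
reached with few arcs left uncovered.

\paragraph{Terminology.}
Fix a stage $j$, with layers $k_0+1,\ldots,k_0+N_j$, and write $W=W_j$.
Let $k_0\leq k\leq k_0+N_j$ and $v\in A$. Define $\cS_k(v)$ to be the
family of states $S$ of stage $j$ with the following property. Some
legal sequence $v^0,\ldots,v^k=v$ takes arcs that cover all of $\ZZ_Q$
outside $\bigcup_{\xi\in S}\arc_j(\xi)$.

A step may leave the string unchanged, so $\cS_k(v)$ grows with $k$. We
say that $v$ is \emph{dead} at time $k$ if $\cS_k(v)$ is empty. It is
\emph{done} if $\cS_k(v)$ contains a final state.

\subsubsection{The Potential}

Let $\miss_k(S)$ be the number of layers among $k_0+1,\ldots,k$ whose
windows are disjoint from $S$. Put
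\[
B\eqdf32(W+1),\qquad
\omega_k(S)\eqdf B^{\,s_j-|S|+\miss_k(S)},\qquad
\Lambda\eqdf2\cdot2^{(17j+2)s_j}B^{\,s_j+E_j}.
\]
Since $\log B\leq24j+67$ and $s_j+E_j\leq(17j+5)s_j$, we have
\begin{equation}\label{eq:range}
1+\log\Lambda\leq1200(j+1)^2s_j.
\end{equation}
For a family $\cS$ of states, define
\[
\val_k(\cS)\eqdf
\begin{cases}
1/2&\text{if $\cS$ is empty,}\\
\Lambda&\text{if $\cS$ contains a final state,}\\
\sum_{S\in\cS}\omega_k(S)&\text{otherwise.}
\end{cases}
\]
In the last case the value lies in $[1,\Lambda/2]$, by
Proposition~\ref{prop:window}. Hence $\val_k(\cS)$ is nondecreasing in
both $\cS$ and $k$. The \emph{potential} of a string is
$\Phi_k(v)\eqdf\val_k(\cS_k(v))$.

\subsubsection{One Layer}

Fix a layer $k$ of the stage. A \emph{fiber} is a maximal set of strings
that agree outside coordinate $k$. The flag splits a fiber into two
\emph{halves}, each of size $h\eqdf20W$. For a half $F$, let
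$M(F)\eqdf\val_{k-1}\bigl(\bigcup_{v\in F}\cS_{k-1}(v)\bigr)$. An idle
step leads from any string of $F$ to any string of $F$. Therefore
\begin{equation}\label{eq:idle}
\Phi_{k-1}(v)\leq M(F)\leq\Phi_k(v)\qquad\text{for every }v\in F.
\end{equation}

Call a fiber \emph{active} if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] One of its halves contains no string that is done at time
  $k-1$.
\item[(b)] Not all of its strings are dead at time $k-1$.
\item[(c)] The node $(k,v)$ is blocked for at most $1/20$ of its strings
  $v$.
\end{enumerate}

\begin{claim}\label{claim:gain}
In an active fiber, at least $1/20$ of the strings satisfy
$\Phi_k(v)\geq2\Phi_{k-1}(v)$.
\end{claim}
\begin{proof}
We must find $h/10$ such strings. Name the halves $F_0,F_1$ so that
$M(F_0)\leq M(F_1)$, and write $M=M(F_1)$. By (a) and (b), we have
$M(F_0)\leq\Lambda/2$ and $M\geq1$.

If at least $h/10$ strings of $F_1$ satisfy $\Phi_{k-1}(v)\leq M/2$,
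then the claim follows from~\eqref{eq:idle}. So assume otherwise. Let
$Y$ be the set of strings $y\in F_1$ such that $\Phi_{k-1}(y)>M/2$, the
node $(k,y)$ is not blocked, and the address in coordinate $k$ is less
than $9W$. Each of these three requirements excludes at most $h/10$
strings, so $|Y|\geq0.7h$.

From $y\in Y$, we can legally take any arc $\mu_k+\gamma_ki$ of the
window. We flip the flag, add $i$ to the address, and choose a side on
which the arc is not forbidden. This step ends in $F_0$. Given $i$, at
most two strings $y$ lead to the same endpoint, since only the side bit
of $y$ is undetermined.

Suppose first that $M=\Lambda$. Then every $y\in Y$ is done. Taking
$i=0$, we find at least $0.35h$ strings of $F_0$ that are done at time
$k$. Their potential rises from at most $\Lambda/2$ to $\Lambda$.

Now suppose that $M<\Lambda$. For every state $S$, fix an index $i(S)$
such that $\xi(S)\eqdf\mu_k+\gamma_ki(S)$ belongs to $S$. If the window
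misses $S$, put $i(S)=0$. Let $S'\eqdf S\setminus\{\xi(S)\}$. In both
cases
\[
\omega_k(S')\geq B\,\omega_{k-1}(S).
\]
Moreover, the map $S\mapsto S'$ is at most $(W+1)$-to-one.

For $y\in Y$ and $S\in\cS_{k-1}(y)$, fix a legal step from $y$ with
index $i(S)$, and let $x(y,S)\in F_0$ be its endpoint. Then
$S'\in\cS_k(x(y,S))$. For $x\in F_0$, let $G(x)$ be the sum of
$\omega_{k-1}(S)$ over the states $S$ such that $x=x(y,S)$ for some $y$.
We have $G(x)\leq M$. Each pair $(x,S)$ arises from at most two strings
$y$, so
\[
\sum_{x\in F_0}G(x)\geq\frac12\sum_{y\in Y}\Phi_{k-1}(y)\geq0.175\,hM.
\]
Hence at least $h/10$ strings $x\in F_0$ satisfy $G(x)\geq M/16$. If
such an $x$ is done at time $k$, then
$\Phi_k(x)=\Lambda\geq2\Phi_{k-1}(x)$. Otherwise
\[
\Phi_k(x)\geq\frac{B}{W+1}\,G(x)\geq2M\geq2\Phi_{k-1}(x).\qedhere
\]
\end{proof}

\subsubsection{Summing over the Layers}

Let $D_j$ be the fraction of strings that are dead at the start of stage
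$j$. Let $U_j$ be the fraction that are not done at its end. Let
$\Delta_k$ be the average of $\log\Phi_k(v)-\log\Phi_{k-1}(v)$ over
$v\in A$. Every term of this average is nonnegative.

Fix a layer $k$ of the stage. By~\eqref{eq:idle}, a string that is not
done at time $k$ lies in a fiber that satisfies (a). So the fraction of
fibers that satisfy (a) is at least $U_j$. The fraction that violate (b)
is at most $D_j$. The fraction that violate (c) is at most $20$ times
the fraction of blocked nodes in layer $k$. By Claim~\ref{claim:gain},
the fraction of active fibers is at most $20\Delta_k$.

We average over the $N_j$ layers and use
$\sum_k\Delta_k\leq1+\log\Lambda$. By~\eqref{eq:range},
\[
U_j\leq D_j+20\,\bad_j+\frac{20(1+\log\Lambda)}{N_j}
\leq D_j+20\,\bad_j+\frac1{10(j+1)^2}.
\]

We have $D_0=0$, because $\ZZ_{p_0}$ is itself a state. For $j<J$, an
arc of stage $j$ meets at most $p_{j+1}/p_j+2\leq2^{18}$ arcs of stage
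$j+1$. The arcs of a final state are therefore covered by at most
$s_{j+1}$ arcs of stage $j+1$, and so $D_{j+1}\leq U_j$. It follows that
$U_J\leq1/2+\pi^2/60<1$. Thus some string is done at the end of stage
$J$, and it is the endpoint of a complete legal route. \qed

\subsection{The Hypergraph}\label{sec:hyper}

\paragraph{Labels.}
Let $D\eqdf\lceil m^{4/5}\rceil$ and $U\eqdf(\ZZ_Q^D)^3$. The
coordinates of $u\in U$ are $u_{l,i}$, for $1\leq l\leq3$ and
$1\leq i\leq D$. Let $e_{l,i}$ denote the unit vectors. For an
\emph{index} $\tau=(\tau_1,\tau_2,\tau_3)\in\{1,\ldots,D\}^3$, put
\[
e_\tau\eqdf\sum_le_{l,\tau_l},\qquad u[\tau]\eqdf\sum_lu_{l,\tau_l}.
\]
The next proposition is the scheme of Chor et al.~\cite{CGKS}, written
over $\ZZ_Q$.

\begin{proposition}\label{prop:pir}
For every table $c=(c_\tau)$ with entries in $\ZZ_Q$, there are maps
$\lambda^0,\lambda^1:U\to U$ such that, for all $u$ and $\tau$,
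\[
\lambda^1(u+e_\tau)[\tau]-\lambda^0(u)[\tau]=c_\tau.
\]
\end{proposition}
\begin{proof}
Let $T(u)\eqdf\sum_\tau c_\tau u_{1,\tau_1}u_{2,\tau_2}u_{3,\tau_3}$.
This form is trilinear, and $T(e_\tau)=c_\tau$. Put $w=u+e_\tau$.
Expanding $T(w-u)$ into eight terms gives
\[
c_\tau=\Bigl(T(w)-\sum_lT(w-e_{l,\tau_l})\Bigr)
-\Bigl(T(u)-\sum_lT(u+e_{l,\tau_l})\Bigr).
\]
Define $\lambda^0(u)_{l,i}\eqdf-T(u+e_{l,i})$ for $l=2,3$, and
$\lambda^0(u)_{1,i}\eqdf T(u)-T(u+e_{1,i})$. Define $\lambda^1$ in the
same way, with $-e_{l,i}$ in place of $e_{l,i}$.
\end{proof}

\paragraph{Points.}
The ground set $X$ consists of all tuples
$p=(t,b,u,\alpha,\beta,k,v,\kappa)$, where
\[
t\in\{0,1\}^m,\quad b\in\{0,1\},\quad u,\alpha,\beta\in U,\quad
(k,v)\text{ is a node},\quad\kappa\in\{-2,\ldots,2\}.
\]
We call $b$ the \emph{side} of $p$. By~\eqref{eq:size} and
$D\log Q=o(m)$, we have $\log|X|=O(m)$.

\paragraph{Probes.}
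A \emph{probe} $\pi$ for the index $\tau$ consists of a vector
$u^0\in U$ and prescribed values for the coordinates
\[
\alpha_{l,i}\ \ (i\leq\tau_l)\qquad\text{and}\qquad
\beta_{l,i}\ \ (i>\tau_l),\qquad l=1,2,3.
\]
A point \emph{belongs to} $\pi$ if $u=u^0+be_\tau$ and its vectors
$\alpha,\beta$ have the prescribed coordinates. For each $\tau$ there
are $|U|^2$ probes, and every point belongs to exactly one of them.

The \emph{value} of a point with respect to $\tau$ is the integer
$V(p)\eqdf\sum_l\beta_{l,\tau_l}$, where residues are represented in
$\{0,\ldots,Q-1\}$.

\paragraph{Ranges.}
For a layer $k$ of stage $j$, let
\[
\phi_k(a)\eqdf(\gamma_ka\bmod p_j)\,Q/p_j,\qquad
\psi_k(a')\eqdf\bigl((\mu_k-\gamma_ka')\bmod p_j\bigr)\,Q/p_j.
\]
A range is specified by a binary string $I$ of length less than $m$, an
index $\tau$, a probe $\pi$ for $\tau$, offsets
$\theta_0,\theta_1\in\{0,\ldots,Q-1\}$, and a complete route. It
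consists of the points $p$ that satisfy the following conditions.
\begin{enumerate}
\item[(R1)] The string $t$ extends $I$.
\item[(R2)] The point $p$ belongs to $\pi$.
\item[(R3)] The route visits $(k,v)$ and takes an arc there on side $b$.
\item[(R4)] If $a'$ and $a$ are the addresses before and after this
  step, and $j$ is its stage, then
  \[
  0\leq V(p)+\kappa Q-\theta_b-\phi_k(a)-\psi_k(a')<Q/p_j.
  \]
\end{enumerate}
Let $H=(X,R)$ be the resulting hypergraph.

Let $\xi$ be the arc taken in (R3). Then
$\phi_k(a)+\psi_k(a')\equiv\xi Q/p_j\pmod Q$, so (R4) implies
\begin{equation}\label{eq:arc}
(V(p)-\theta_b)\bmod Q\ \in\ \arc_j(\xi).
\end{equation}
Conversely, \eqref{eq:arc} implies (R4) for some
$\kappa\in\{-2,\ldots,2\}$. This is because (R4) asks that
$V(p)+\kappa Q$ lie in an interval contained in $[0,3Q)$, and
$V(p)\in[0,3Q)$.

\paragraph{The hidden solution.}
Given $t^*\in\{0,1\}^m$ and a table $c$, let $X^*$ be the set of points
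with $t=t^*$ and $\beta-\alpha=\lambda^b(u)$. Its size is
$Z\eqdf10\,|U|^2N|A|$, whatever $t^*$ and $c$ are.

\begin{proposition}\label{prop:hidden}
The set $X^*$ stabs every range for which $I$ is a prefix of $t^*$ and
$\theta_1-\theta_0\equiv c_\tau\pmod Q$.
\end{proposition}
\begin{proof}
For each side $b$, exactly one pair $(\alpha,\beta)$ has the coordinates
prescribed by the probe and satisfies
$\beta-\alpha=\lambda^b(u^0+be_\tau)$. Its value $V_b$ satisfies
\[
V_b\equiv\alpha[\tau]+\lambda^b(u^0+be_\tau)[\tau]\pmod Q.
\]
The probe determines $\alpha[\tau]$. By Proposition~\ref{prop:pir}, the
residue $V_b-\theta_b$ is therefore the same for both sides. The route
is complete, so it takes an arc containing this residue, at some node
and on some side. The points of $X^*$ in the probe with this node and
side satisfy (R1)--(R3) and~\eqref{eq:arc}. One of them satisfies (R4).
\end{proof}

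\subsection{Analysis of the Competitive Ratio}

\paragraph{The input sequence.}
Choose $t^*$ and all the entries of $c$ independently and uniformly. The
sequence has $m$ \emph{phases}, numbered $0,\ldots,m-1$. In phase $i$,
the string $I$ is the prefix $I_i$ of $t^*$ of length $i$.

Each phase has $\lceil m^{5/4}\rceil$ \emph{rounds}. Every round of
every phase is assigned its own index $\tau$ in advance. This is
possible because $D^3\geq m^{12/5}$. A round presents, in a fixed order,
all the ranges with its $I$ and $\tau$ that satisfy
$\theta_1-\theta_0\equiv c_\tau$.

By Proposition~\ref{prop:hidden}, the optimum is always at most $Z$. The
input before a round is independent of the entry $c_\tau$ used in that
round.

\begin{lemma}\label{lem:round}
There is an absolute constant $0<\delta<1$ such that the following holds
for large $m$ and for every deterministic online algorithm. Fix a round
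and the input that precedes it. Among the points whose string $t$
extends the current $I$, let $C$ be those chosen before the round, and
let $C'$ be those added during it. If $|C|\leq\delta mZ$, then
$\EE\,|C'|\geq m^{-1/4}Z$.
\end{lemma}
\begin{proof}
Choose a probe $\pi$ for $\tau$ and an offset $\theta_0$ uniformly at
random, and put $\theta_1=(\theta_0+c_\tau)\bmod Q$. Then
$\pi,\theta_0,\theta_1$ are independent and uniform. The set $C$ is
fixed, and $C'$ depends only on $c_\tau$.

Forbid a triple (node, side, arc) if some point of $C\cup C'$ belongs to
$\pi$, has this node and side, and satisfies~\eqref{eq:arc} for this
arc. A complete legal route would define a range of this round that the
algorithm has failed to stab. By Lemma~\ref{lem:route}, we therefore
always have $\sum_j\bad_j>1/40$.

We now bound $\EE\,\bad_j$. Since $N=O(m)$ and $N_j\geq2^{1-j}m$, there
is an absolute constant $K$ with $10N/N_j\leq K2^j$. Choose a uniformly
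random node of stage $j$. For any fixed set $Y\subseteq X$, the expected
number of points of $Y$ that belong to $\pi$ and have this node is at
most
\[
\frac{|Y|}{|U|^2N_j|A|}\leq K2^j\,\frac{|Y|}{Z}.
\]
Put $L_j\eqdf\sqrt\delta\,4^jm$, and consider only the points that
belong to $\pi$. If the node is blocked, then one of the following
events occurs.
\begin{enumerate}
\item[(i)] The node carries a point of $C'$. This has probability at
  most $K2^j\,\EE|C'|/Z$.
\item[(ii)] The node carries more than $L_j$ points of $C$. By Markov's
  inequality, this has probability at most $K\sqrt\delta\,2^{-j}$.
\item[(iii)] The node carries at most $L_j$ points of $C$, and they
  forbid some arc of the window on both sides. A given point forbids a
  given arc with probability $1/p_j$, and the offsets of the two sides
  are independent. So this event has probability at most
  $W_j(L_j/p_j)^2\leq2^{61-4j}\delta$.
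\end{enumerate}
Summing over $j\leq J$ and using $2^J\leq m^{1/8}$, we obtain
\[
\frac1{40}<2Km^{1/8}\,\frac{\EE|C'|}{Z}+2K\sqrt\delta+2^{62}\delta.
\]
Choose $\delta$ so that the last two terms sum to at most $1/80$. Then
$\EE|C'|\geq Z/(160Km^{1/8})$, which exceeds $m^{-1/4}Z$ for large $m$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Every randomized online algorithm satisfies
$\rho_H(\alg)\geq\delta m^2/4$.
\end{lemma}
\begin{proof}
Fix the coin tosses of the algorithm. Let $Y_i$ be the number of points
that it holds at the end of phase $i$ and whose string $t$ extends
$I_i$. Let $q$ be the probability that $Y_i\leq\delta mZ$.

Before each round of the phase, the hypothesis of Lemma~\ref{lem:round}
holds with probability at least $q$. Summing over the rounds gives
$\EE Y_i\geq qmZ$. We also have $\EE Y_i\geq(1-q)\delta mZ$. Hence
$\EE Y_i\geq\delta mZ/2$.

Bit $i+1$ of $t^*$ is independent of the input up to the end of phase
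$i$. In expectation, half of these $Y_i$ points therefore first disagree
with $t^*$ at that bit. These sets of points are disjoint for different
$i$, so the expected cost is at least $\delta m^2Z/4$.

Now average over the coin tosses. Some fixed sequence has expected cost
at least $\delta m^2Z/4$, and its optimum is at most $Z$.
\end{proof}

\subsection{Realization by Half-Spaces}\label{sec:real}

\begin{lemma}\label{lem:real}
The hypergraph $H$ is realizable in $\RR^{61}$.
\end{lemma}
\begin{proof}
Consider a point $p$ and a range $r$. Let $y=v^0$ and $x=v^N$ be the
ends of the route of $r$. The route visits $(k,v)$ if and only if
$v_{<k}=x_{<k}$ and $v_{\geq k}=y_{\geq k}$. Write $v_k=(f',g',a')$. The
route then takes an arc on side $b$ if and only if $x_k$ begins with
$f'\oplus1,\ g'\oplus b$.

For a string or a part of one, let $\enc(\cdot)$ be the integer string
obtained by writing each coordinate $(f,g,a)\in A_i$ as the four
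integers $f,g,\phi_i(a),a$. Conditions (R1)--(R3) are equivalent to the
equation $u=u^0+be_\tau$ together with the following nine prefix
conditions.
\begin{enumerate}
\item The string $I$ is a prefix of $t$.
\item For each $l$, the prescribed part of $\alpha_l$ is a prefix of
  $\alpha_l$.
\item For each $l$, the prescribed part of $\beta_l$, reversed, is a
  prefix of $\beta_l$ reversed.
\item The string $\enc(v_{\geq k})$, reversed, is a prefix of $\enc(y)$
  reversed.
\item The string $\enc(v_{<k})$, followed by $f'\oplus1$ and
  $g'\oplus b$, is a prefix of $\enc(x)$.
\end{enumerate}
In each condition, one string depends only on $p$ and the other only on
$r$. So the corresponding functions $\test(\cdot,\cdot)$, which we
denote by $P_1,\ldots,P_9$, have rank at most $2$.

For the equation, fix an injection $\nu:U\to\ZZ$ and put
\[
P_{10}\eqdf\eta^{-1}\bigl(\nu(u)-(1-b)\nu(u^0)-b\,\nu(u^0+e_\tau)\bigr).
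\]
This function has rank at most $3$.

It remains to express (R4). If the prefix conditions hold, then the
entry that follows the prefix is $\beta_{l,\tau_l}$ in item~3, and it is
$\phi_k(a)$ in item~5. Let $\Theta$ be the middle expression of (R4),
with these four numbers replaced by the corresponding functions
$\nxt(\cdot,\cdot)$. Define
\[
P_0\eqdf\frac{2p_j}{Q}\Bigl(\Theta+\frac12\Bigr)-1.
\]
Each of the four functions $\nxt$ is one product of a function of $p$
and a function of $r$, plus a function of $p$ alone or of $r$ alone. The
same is true of $\theta_b=\theta_0+b(\theta_1-\theta_0)$. All other
terms, and the factor $2p_j/Q$, depend only on $p$. Hence $P_0$ has rank
at most $5+2=7$. Therefore
\[
P\eqdf\sum_{i=0}^{10}P_i^2
\]
has rank at most $28+9\cdot3+6=61$.

Let $\eta\to0$ and apply Proposition~\ref{prop:read}. If one of
(R1)--(R3) fails, then $P\to\infty$. Otherwise $P_1,\ldots,P_{10}$ tend
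to $0$, and $\Theta$ tends to the integer that appears in (R4). The
limit of $P$ is then less than $1$ if (R4) holds, and greater than $1$
if it fails. There are finitely many pairs $(p,r)$. So, for small
$\eta$, we have $P(p,r)<1$ when $p\in r$ and $P(p,r)>1$ when
$p\notin r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\log|X|=O(m)$, we can choose $m=\Theta(\log n)$ with $|X|\leq n$.
Lemmas~\ref{lem:ratio} and~\ref{lem:real} give the lower bound in
$\RR^{61}$, and hence in every higher dimension.
\end{proof}

\section{Unit Balls and Online Covering}\label{sec:balls}

In the online geometric set cover problem, $n$ regions are given in
advance. Points arrive one at a time, and each must be covered by a
chosen region.

\begin{corollary}\label{coro:balls}
Fix $d\geq61$. Each of the following problems in $\RR^d$ has optimal
competitive ratio $\Theta(\log^2 n)$, with or without randomization:
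hitting unit balls, covering by half-spaces, and covering by unit balls.
\end{corollary}
\begin{proof}
In each problem there are $n^{O(1)}$ combinatorially distinct requests,
so the upper bounds follow from~\cite{AAA}.

The realization of $H$ has finitely many half-spaces, and no point lies
on a bounding hyperplane. We may therefore replace all the half-spaces
by balls of one sufficiently large radius, and then rescale. This gives
the bound for hitting unit balls. Exchanging the points with the centers
of the balls gives the bound for covering by unit balls. For covering by
half-spaces, exchange the roles of the two vectors in the condition
$\langle\mathbf a(p),\mathbf b(r)\rangle<1$.
\end{proof}

Half-spaces in $\RR^d$ have VC-dimension $d+1$, so
Theorem~\ref{thm:main} answers the second problem of~\cite{ES}. Since
$H$ has polynomially many distinct ranges, the theorem also removes the
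$\log\log$ factor from the bound of Levin~\cite{Lev} when
$|R|=n^{O(1)}$.

\section{Discussion}\label{sec:disc}

Two questions remain open.
\begin{enumerate}
\item What is the smallest dimension in which half-spaces require a
  ratio of $\Omega(\log^2 n)$? In $\RR^3$, half-spaces cut off only
  linearly many pairs from any point set~\cite{CS}, so the randomized
  algorithm of~\cite{ZCZ} is $O(\log n)$-competitive.
  Proposition~\ref{prop:six} comes within a factor of $\log\log n$ in
  $\RR^6$, but only for deterministic algorithms.
\item Does Theorem~\ref{thm:main} hold for axis-parallel boxes in some
  fixed dimension? The prefix conditions can be expressed by comparing
  coordinates, but (R4) uses addition.
\end{enumerate}

\end{document}
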